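\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{tcolorbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bell}{{\bm{\ell}}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\Sm}{\mathscr{S}}
\newcommand{\Qconv}{\mathscr{Q}_{\mathrm{conv}}}
\newcommand{\Zaff}{\mathscr{Z}_{\mathrm{aff}}}
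\newcommand{\Mba}{\mathscr{M}_{\mathrm{BA}}}
\newcommand{\free}{\mathbb{F}_{\Mm}}
\newcommand{\Test}[1]{\mathrm{Test}^{k}_{#1}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\SoS}{\mathrm{SoS}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ar}{ar}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newenvironment{graybox}
{\begin{tcolorbox}[boxrule=0pt,arc=0pt,colback=black!10]}
{\end{tcolorbox}}

\begin{document}

\title{Hierarchies of Minion Tests for PCSPs through Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ciardo and \v{Z}ivn\'y proved that five hierarchies of relaxations for promise
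constraint satisfaction (bounded width, Sherali--Adams, affine IP,
Sum-of-Squares, and LP combined with affine IP) are obtained by applying a minion
test to tensor powers of the instance and the template. We give a short,
self-contained proof of this theorem. It rests on two lemmas of a few lines each,
and it needs neither tensor calculus nor the theory of linear minions, conic
minions, and semi-direct products. The argument also removes the restriction on
arities from every level of Sum-of-Squares, and from every level of the combined
hierarchy except the first.
\end{abstract}

\section{Introduction}
\label{sec:intro}

What do local consistency, linear programming, linear Diophantine equations, and
semidefinite programming have in common? One answer comes from the
\emph{constraint satisfaction problem} (CSP), which asks whether a relational
structure $\X$ maps homomorphically to a fixed structure $\A$~\cite{FV98}, and
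from its \emph{promise} version (PCSP), in which instances mapping to $\A$ have to
be told apart from those not mapping to a more permissive structure
$\B$~\cite{AGH17,BG21}. Each of the four techniques gives a relaxation of these
problems, and each relaxation is governed by an algebraic object called a
\emph{minion}: for a suitable minion $\Mm$, it accepts exactly when $\X$ maps to
the free structure $\free(\A)$~\cite{BBKO21,BGS23,CZ}. The same holds for the
combination of linear and affine integer programming~\cite{BGWZ20}.

Looking at $k$ variables at a time turns these five relaxations into the
bounded-width, Sherali--Adams, affine IP, Sum-of-Squares, and combined
hierarchies~\cite{FV98,SA90,Las02,CZ}. The main theorem of Ciardo and
\v{Z}ivn\'y~\cite{CZ} says that the minion need not change. In all five cases,
level $k$ accepts exactly when the $k$-th \emph{tensor power} of $\X$ maps to the
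free structure generated by the $k$-th tensor power of $\A$. Their proof studies
such homomorphisms as tensor-valued maps. It passes through a dozen auxiliary
statements on contractions, linear minions, conic minions, and semi-direct
products~\cite[Sections~6--8]{CZ}, and then treats the hierarchies one by
one~\cite[Section~9]{CZ}.

\paragraph{Contributions}
We prove this theorem (Theorem~\ref{thm:main} below) from the definitions alone.
The idea is to discard the homomorphism and keep only the elements of the minion
that witness it, one for each constraint. These satisfy a single system of
marginal equations (Lemma~\ref{lem:solution}), which forces a repeated variable to
receive a single value (Lemma~\ref{lem:repeat}). After this, the four numerical
hierarchies agree with their minion tests equation by equation. In particular, the
combined hierarchy requires no decomposition into its two components. For bounded
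width, we choose a family of partial maps for which everything but the extension
property holds by definition.

For Sherali--Adams and Sum-of-Squares, the theorem is proved in~\cite{CZ} also
when $k\geq 2$ is below the arity of the template. A few more lines recover these
cases, add the corresponding statement for the combined hierarchy, and cover
$k=1$ for Sum-of-Squares (Proposition~\ref{prop:low}).

\paragraph{Related work}
The correspondence between homomorphisms to a free structure and solutions of a
system of minor identities is due to Barto, Bul\'in, Krokhin, and
Opr\v{s}al~\cite[Section~4]{BBKO21}; see~\cite{HJO26} for a categorical account.
Dalmau and Opr\v{s}al~\cite[Appendix~D.1]{DO24} restated the tests of~\cite{CZ} in
this language in order to compare them with consistency reductions.
Lemma~\ref{lem:solution} is essentially that reformulation, and we claim no
novelty for it. Barto, Hadek, and Zhuk~\cite{BHZ26} describe higher levels of
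arbitrary minion relaxations through Label Cover. Their levels count constraints
as well as variables, and are compared with variable-based levels up to a change
of $k$, whereas the identities considered here hold level by level.

Treating subsets, probabilities, and signed weights alike, as weight functions
with marginals, is a familiar device~\cite{AB11,BHZ26}; for a common treatment of
the hierarchies see also~\cite{CNP24}. Abramsky~\cite{Abr22} describes consistency
strategies by the surjectivity of restriction maps, as we do in the first half of
Proposition~\ref{prop:bw}. The redundancy expressed by Lemma~\ref{lem:repeat} was
observed in~\cite{CZ}. So were the two devices in its proof (merging two indices
and padding a tuple), the dimension bound for Sum-of-Squares, and the use of
nonnegativity at low levels. What we add is the direct route from these
ingredients to the theorem, together with the new cases of
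Proposition~\ref{prop:low}. No result from the works above is used in our proofs.

\paragraph{Organisation}
Section~\ref{sec:prelims} defines the five minions and the five hierarchies.
Section~\ref{sec:tests} states the theorem and proves the two lemmas, and
Section~\ref{sec:proof} completes the proof. Section~\ref{sec:low} deals with
levels below the arity, and Appendix~\ref{app:notes} shows that the remaining
restrictions on the level cannot be dropped.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Notation}
Let $\N=\{1,2,\dots\}$ and $[r]=\{1,\dots,r\}$. The set of entries of a tuple
$\bs=(s_1,\dots,s_r)$ is written $\{\bs\}$, and maps are applied to tuples
entrywise. For $\bi\in[r]^k$ we put $\bs_\bi=(s_{i_1},\dots,s_{i_k})$. Thus the
$k$-tuples with entries in $\{\bs\}$ are exactly the tuples $\bs_\bi$. We call
$\bi$ \emph{full} if $\{\bi\}=[r]$. A full tuple exists whenever $r\leq k$, and if
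$\bi$ is full then $\bs_\bi$ determines $\bs$. For two tuples of equal length,
$\bx\prec\ba$ means that $x_\alpha=x_\beta$ implies $a_\alpha=a_\beta$;
equivalently, $\ba=f(\bx)$ for some map $f$ defined on $\{\bx\}$.

\subsection{Structures and minions}

\paragraph{Structures}
Fix a finite set $\sigma$ of relation symbols $R$ with arities $\ar(R)\in\N$. A
\emph{structure} $\A$ is a set $A$ together with relations
$R^\A\subseteq A^{\ar(R)}$ for $R\in\sigma$. A \emph{homomorphism} $\X\to\A$ is a
map $X\to A$ sending each $R^\X$ into $R^\A$. A \emph{constraint} of $\X$ is a pair
$(R,\bx)$ with $R\in\sigma$ and $\bx\in R^\X$. The structure $\A$ is
\emph{$k$-enhanced} if there is a $k$-ary symbol $R_k\in\sigma$ with
$R_k^\A=A^k$. Adding this relation to two structures changes neither the
homomorphisms nor the partial homomorphisms between them.

From now on, $k\in\N$, and $\X$ and $\A$ are finite $k$-enhanced structures. When
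a symbol $R$ is under discussion, $r$ denotes its arity, and for $\bi\in[r]^k$ we
let
\[
\pi_\bi\colon R^\A\to A^k,\qquad \ba\mapsto\ba_\bi .
\]

\paragraph{Minions}
A \emph{minion} $\Mm$ provides a nonempty set $\Mm^{(D)}$ for every nonempty finite
set $D$, and a map $M\mapsto M_{/\pi}$ from $\Mm^{(D)}$ to $\Mm^{(E)}$ for every
$\pi\colon D\to E$, in such a way that $M_{/\mathrm{id}}=M$ and
$(M_{/\pi})_{/\rho}=M_{/\rho\circ\pi}$. We put $\Mm^{(\emptyset)}=\emptyset$. For a
finite structure $\B$, the \emph{free structure} $\free(\B)$ has domain
$\Mm^{(B)}$. Its relation for an $s$-ary symbol $R$ consists of the tuples
$(Q_{/p_1},\dots,Q_{/p_s})$ with $Q\in\Mm^{(R^\B)}$, where
$p_1,\dots,p_s\colon R^\B\to B$ are the coordinate projections.

In each of the five minions of interest, the elements of $\Mm^{(D)}$ are functions
$M$ from $D$ to a commutative monoid $W$, and $M_{/\pi}$ is the \emph{marginal}
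\begin{equation}
\label{eq:marginal}
M_{/\pi}(e)=\sum_{d\in D,\ \pi(d)=e}M(d),
\end{equation}
an empty sum being $0$. (The matrices used in~\cite{CZ} have the values $M(d)$ as
their rows.)
\begin{itemize}
\item $\Qconv$: here $W=\Q$, and the values are nonnegative with sum $1$.
\item $\Zaff$: here $W=\Z$, and the values have sum $1$.
\item $\Mba$: here $W=\Q\times\Z$ and $M=(u,v)$, where $u\in\Qconv^{(D)}$,
$v\in\Zaff^{(D)}$, and $u(d)=0$ implies $v(d)=0$.
\item $\Sm$: here $W$ is the space of finitely supported real sequences with the
usual inner product. The vectors $M(d)$ are pairwise orthogonal, and
$\sum_d\|M(d)\|^2=1$.
\item $\Hm$: here $W=(\{0,1\},\vee)$, and $M$ is not identically $0$. We identify
$M$ with its support, so that $\Hm^{(D)}$ consists of the nonempty subsets of $D$
and $M_{/\pi}=\pi(M)$. This is the polymorphism minion of \textsc{Horn-3-Sat}, a
subset standing for the conjunction of its elements.
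\end{itemize}
All these conditions are preserved by~\eqref{eq:marginal}. For $\Mba$ this follows
from the nonnegativity of $u$, and for $\Sm$ from Pythagoras' theorem.

\subsection{Relaxations and hierarchies}

Several variants of the hierarchies are in use. Ours are exactly those
of~\cite[Section~2.3]{CZ}.

\paragraph{$\BW^k$}
A map $f\colon V\to A$ with $V\subseteq X$ is a \emph{partial homomorphism} if
$f(\bx)\in R^\A$ for every constraint $(R,\bx)$ with $\{\bx\}\subseteq V$. A
\emph{$k$-strategy} is a nonempty family $\cF$ of partial homomorphisms with
domains of size at most $k$ that is closed under restrictions and has the
\emph{extension property}: if $f\in\cF$ and $\dom f\subseteq V\subseteq X$ with
$|V|\leq k$, then some $g\in\cF$ with domain $V$ extends $f$. The bounded-width
relaxation $\BW^k$ accepts $(\X,\A)$ if a $k$-strategy exists.

\paragraph{$\SA^k$, $\AIP^k$, and $\BA^k$}
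There is an unknown $\lambda_{R,\bx,\ba}$ for each constraint $(R,\bx)$ and each
$\ba\in R^\A$. For every constraint $(R,\bx)$, we require
\begin{align}
\sum_{\ba\in R^\A}\lambda_{R,\bx,\ba}&=1,
\tag{N}\label{eq:N}\\
\sum_{\ba\in R^\A,\ \ba_\bi=\bb}\lambda_{R,\bx,\ba}&=\lambda_{R_k,\bx_\bi,\bb}
&&\text{for all }\bi\in[r]^k,\ \bb\in A^k,
\tag{M}\label{eq:M}\\
\lambda_{R,\bx,\ba}&=0
&&\text{for all }\ba\in R^\A\text{ with }\bx\not\prec\ba.
\tag{Z}\label{eq:Z}
\end{align}
The Sherali--Adams relaxation $\SA^k$ accepts if this system is solvable in
nonnegative rationals, and the affine relaxation $\AIP^k$ accepts if it is solvable
in integers. The combined relaxation $\BA^k$ accepts if there is one solution of
each kind, with the integer solution vanishing wherever the nonnegative one does.

\paragraph{$\SoS^k$}
The unknowns $\lambda_{R,\bx,\ba}$ are now vectors in $\R^\gamma$, where
$\gamma=\sum_{R\in\sigma}|R^\X|\cdot|R^\A|$ is the number of unknowns. The
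Sum-of-Squares relaxation $\SoS^k$ accepts if they can be chosen to
satisfy~\eqref{eq:M}, \eqref{eq:Z}, and, for every constraint $(R,\bx)$,
\begin{equation}
\sum_{\ba\in R^\A}\|\lambda_{R,\bx,\ba}\|^2=1,
\qquad
\lambda_{R,\bx,\ba}\cdot\lambda_{R,\bx,\ba'}=0\quad\text{for }\ba\neq\ba'.
\tag{N$'$}\label{eq:Nprime}
\end{equation}

\section{Hierarchies of minion tests}
\label{sec:tests}

We first recall the construction of~\cite[Section~5]{CZ} and its main theorem.

\begin{graybox}
\begin{defn}[\cite{CZ}]
For $\ba\in A^r$, let $\ba^{\otimes k}=(\ba_\bi)_{\bi\in[r]^k}$. The \emph{tensor
power} $\A^{\otimes k}$ has domain $A^k$ and, for each $R\in\sigma$, the $r^k$-ary
relation $\{\ba^{\otimes k}:\ba\in R^\A\}$. For a minion $\Mm$, the test
$\Test{\Mm}$ accepts $(\X,\A)$ if there is a homomorphism
$\X^{\otimes k}\to\free(\A^{\otimes k})$.
\end{defn}
\end{graybox}

An equality between two tests means that they accept the same pairs $(\X,\A)$.

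\begin{graybox}
\begin{thm}[\cite{CZ}]
\label{thm:main}
If every symbol of $\sigma$ has arity at most $k$, then
\begin{gather*}
\BW^k=\Test{\Hm},\qquad \SA^k=\Test{\Qconv},\qquad \AIP^k=\Test{\Zaff},\\
\SoS^k=\Test{\Sm},\qquad \BA^k=\Test{\Mba}.
\end{gather*}
\end{thm}
\end{graybox}

The proof uses a single notion. An \emph{$\Mm$-solution} is a family $Q$ of
elements $Q_{R,\bx}\in\Mm^{(R^\A)}$, one for each constraint $(R,\bx)$ of $\X$,
such that
\begin{equation}
(Q_{R,\bx})_{/\pi_\bi}=Q_{R_k,\bx_\bi}
\qquad\text{for every constraint $(R,\bx)$ and every }\bi\in[r]^k.
\tag{$\star$}\label{eq:star}
\end{equation}

\begin{lem}
\label{lem:solution}
For any minion $\Mm$, $\Test{\Mm}$ accepts if and only if there is an
$\Mm$-solution.
\end{lem}

\begin{proof}
The map $\ba\mapsto\ba^{\otimes k}$ is a bijection from $R^\A$ to
$R^{\A^{\otimes k}}$, under which the $\bi$-th coordinate projection becomes
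$\pi_\bi$. So $\xi\colon X^k\to\Mm^{(A^k)}$ is a homomorphism
$\X^{\otimes k}\to\free(\A^{\otimes k})$ if and only if, for each constraint
$(R,\bx)$, there is $Q_{R,\bx}\in\Mm^{(R^\A)}$ with
\begin{equation}
\label{eq:hom}
(Q_{R,\bx})_{/\pi_\bi}=\xi(\bx_\bi)\qquad\text{for all }\bi\in[r]^k.
\end{equation}
An $\Mm$-solution satisfies~\eqref{eq:hom} with $\xi(\by)=Q_{R_k,\by}$.
Conversely, assume~\eqref{eq:hom}. Taking $R=R_k$ and $\bi=(1,\dots,k)$, for which
$\pi_\bi$ is the identity, gives $\xi(\by)=Q_{R_k,\by}$ for all $\by\in X^k$.
Hence~\eqref{eq:hom} becomes~\eqref{eq:star}.
\end{proof}

\begin{lem}
\label{lem:repeat}
Let $\Mm$ be one of the five minions, let $Q$ be an $\Mm$-solution, and let
$(R,\bx)$ be a constraint with $r\leq k$. If $\ba\in R^\A$ and $\bx\not\prec\ba$,
then $Q_{R,\bx}(\ba)=0$.
\end{lem}

\begin{proof}
Choose $\alpha,\beta$ with $x_\alpha=x_\beta$ and $a_\alpha\neq a_\beta$. Take any
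$\bi\in[r]^k$ containing both $\alpha$ and $\beta$, and form $\bj$ by changing
every $\beta$ in $\bi$ to $\alpha$. Then $\bx_\bi=\bx_\bj$, so by~\eqref{eq:star}
the marginals of $Q_{R,\bx}$ along $\pi_\bi$ and $\pi_\bj$ coincide. Evaluating
them at $\ba_\bi$ gives
\begin{equation}
\label{eq:zero}
\sum_{\bb\in R^\A,\ \bb_\bi=\ba_\bi}Q_{R,\bx}(\bb)
=\sum_{\bb\in R^\A,\ \bb_\bj=\ba_\bi}Q_{R,\bx}(\bb)=0 .
\end{equation}
Indeed, the second sum is empty: at two positions where $\bi$ has $\alpha$ and
$\beta$, the entries of $\bb_\bj$ are equal and those of $\ba_\bi$ are not. Since
$r\leq k$, we may take $\bi$ full, and then the only term of the first sum is
$Q_{R,\bx}(\ba)$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Assume throughout this section that all arities are at most $k$. By
Lemma~\ref{lem:solution}, the theorem amounts to the next two propositions.

\begin{prop}
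\label{prop:numerical}
The relaxations $\SA^k$, $\AIP^k$, $\BA^k$, and $\SoS^k$ accept if and only if
there is an $\Mm$-solution for $\Mm=\Qconv$, $\Zaff$, $\Mba$, and $\Sm$,
respectively.
\end{prop}

\begin{proof}
Identify $\lambda_{R,\bx,\ba}$ with $Q_{R,\bx}(\ba)$. For $\BA^k$, let
$\lambda_{R,\bx,\ba}\in\Q\times\Z$ record both solutions. For $\SoS^k$, we may let
the vectors range over the space $W$ of $\Sm$. Indeed, $\R^\gamma$ embeds in $W$,
the span of any $\gamma$ vectors of $W$ embeds in $\R^\gamma$, and these linear
isometric embeddings preserve all the equations.

By~\eqref{eq:marginal}, condition~\eqref{eq:M} is~\eqref{eq:star}. The
normalisation~\eqref{eq:N} or~\eqref{eq:Nprime}, together with the restrictions on
the values of the unknowns, is the definition of $Q_{R,\bx}\in\Mm^{(R^\A)}$. The
only other condition is~\eqref{eq:Z}, and every $\Mm$-solution satisfies it by
Lemma~\ref{lem:repeat}.
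\end{proof}

\begin{prop}
\label{prop:bw}
There is a $k$-strategy if and only if there is an $\Hm$-solution.
\end{prop}

\begin{proof}
Given a $k$-strategy $\cF$, put
\[
Q_{R,\bx}=\{f(\bx): f\in\cF,\ \dom f=\{\bx\}\}\subseteq R^\A .
\]
This set is nonempty, because the empty map lies in $\cF$ and extends to
$\{\bx\}$. By the restriction and extension properties, the members of $\cF$ with
domain $\{\bx_\bi\}$ are exactly the restrictions of those with domain $\{\bx\}$.
Hence $\pi_\bi(Q_{R,\bx})=Q_{R_k,\bx_\bi}$, which is~\eqref{eq:star}.

Conversely, given an $\Hm$-solution $Q$, let $\cF$ consist of all maps
$f\colon V\to A$, where $V\subseteq X$ and $|V|\leq k$, such that
\[
f(\bx)\in Q_{R,\bx}\qquad\text{for every constraint $(R,\bx)$ with }
\{\bx\}\subseteq V .
\]
By definition, $\cF$ consists of partial homomorphisms, contains the empty map,
and is closed under restrictions. For the extension property, let $f\in\cF$ and
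$\dom f\subseteq V\subseteq X$ with $1\leq|V|\leq k$, and write $V=\{\by\}$ with
$\by\in X^k$. If $f$ is empty, take any $\bb\in Q_{R_k,\by}$. Otherwise
$\dom f=\{\by_\bj\}$ for some $\bj\in[k]^k$, and
$f(\by_\bj)\in Q_{R_k,\by_\bj}=\pi_\bj(Q_{R_k,\by})$; take $\bb\in Q_{R_k,\by}$
with $\bb_\bj=f(\by_\bj)$. By Lemma~\ref{lem:repeat}, $\by\prec\bb$. So
$\bb=g(\by)$ for a map $g\colon V\to A$, and $g$ extends $f$.

To see that $g\in\cF$, let $(R,\bx)$ be a constraint with $\{\bx\}\subseteq V$.
Take a full $\bi\in[r]^k$ and write $\bx_\bi=\by_\bell$ with $\bell\in[k]^k$. Two
uses of~\eqref{eq:star} give
\[
g(\bx)_\bi=\bb_\bell\in\pi_\bell(Q_{R_k,\by})=Q_{R_k,\bx_\bi}=\pi_\bi(Q_{R,\bx}).
\]
As $\bi$ is full, $g(\bx)\in Q_{R,\bx}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Levels below the arity}
\label{sec:low}

We now allow arbitrary arities. The next statement contains the two refinements of
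Theorem~\ref{thm:main} given in~\cite[Section~9]{CZ}, which concern $\SA^k$ and
$\SoS^k$ for $k\geq2$.

\begin{prop}
\label{prop:low}
For any $\sigma$, we have $\SA^k=\Test{\Qconv}$ and $\BA^k=\Test{\Mba}$ when
$k\geq2$, and $\SoS^k=\Test{\Sm}$ when $k\geq1$.
\end{prop}

\begin{proof}
The bound on arities enters Lemma~\ref{lem:solution} and
Proposition~\ref{prop:numerical} only through Lemma~\ref{lem:repeat}. So it
suffices to show, without this bound, that $Q_{R,\bx}(\ba)=0$ whenever
$x_\alpha=x_\beta$ and $a_\alpha\neq a_\beta$.

If $k\geq2$, then~\eqref{eq:zero} holds for $\bi=(\alpha,\beta,\dots,\beta)$. For
$\Qconv$ the terms of its first sum are nonnegative, so $Q_{R,\bx}(\ba)=0$. For
$\Mba$ the same reasoning shows that the first component of $Q_{R,\bx}(\ba)$
vanishes, and hence so does the second.

For $\Sm$ and any $k$, apply~\eqref{eq:star} to $\bi=(\alpha,\dots,\alpha)$ and
$\bj=(\beta,\dots,\beta)$. As $\bx_\bi=\bx_\bj$, evaluation at $\ba_\bi$ gives
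\[
\sum_{\bb\in R^\A,\ b_\alpha=a_\alpha}Q_{R,\bx}(\bb)
=\sum_{\bb\in R^\A,\ b_\beta=a_\alpha}Q_{R,\bx}(\bb).
\]
The index $\ba$ occurs on the left only. Taking the inner product with
$Q_{R,\bx}(\ba)$ and using orthogonality, we get $\|Q_{R,\bx}(\ba)\|^2=0$.
\end{proof}

\appendix

\section{Notes on the range of levels}
\label{app:notes}

The examples below play no part in the proofs. They show that $k\geq2$ is needed in
Proposition~\ref{prop:low}, and that the bound on arities is needed for $\AIP^k$
and $\BW^k$ at every level. All structures are understood to be $k$-enhanced, and
$\delta_d$ denotes the indicator function of $\{d\}$.

\begin{example}[$\SA^1$ and $\BA^1$]
Let $\X$ be one vertex with a loop, and let $\A$ be the complete loopless digraph
on $[3]$. Conditions~\eqref{eq:N} and~\eqref{eq:Z} contradict each other on the
loop, so both relaxations reject. Let $u$ be uniform on the six arcs, and let
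$v=\delta_{(2,3)}+\delta_{(3,1)}-\delta_{(2,1)}$. Both marginals of $u$ are
uniform, and both marginals of $v$ equal $\delta_3$. Thus $u$ gives a
$\Qconv$-solution and $(u,v)$ gives an $\Mba$-solution.
\end{example}

In the next two examples, $A=\{0,1\}$, $U^\A=\{0\}$ is unary, and
$R^\A=\{0,1\}^{k+1}\setminus\{\bzero\}$.

\begin{example}[$\AIP^k$]
Let $X=U^\X=\{x\}$ and $R^\X=\{(x,\dots,x)\}$. By~\eqref{eq:N} and~\eqref{eq:Z},
the $R$-constraint puts all its weight on $(1,\dots,1)$. By~\eqref{eq:M} this
conflicts with the $U$-constraint, so $\AIP^k$ rejects. Now let
$\chi(\ba)=(-1)^{a_1+\dots+a_{k+1}}$ on $\{0,1\}^{k+1}$. Every $\bi\in[k+1]^k$
omits an index, so the marginal of $\chi$ along $\ba\mapsto\ba_\bi$ is zero. The
function $\delta_\bzero-\chi$ has sum $1$ and vanishes at $\bzero$. Assigning it
to the $R$-constraint, and the indicator of the all-zero tuple to the other two
constraints, gives a $\Zaff$-solution.
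\end{example}

\begin{example}[$\BW^k$]
Let $X=U^\X=[k+1]$ and $R^\X=\{(1,\dots,k+1)\}$. The all-zero maps on sets of size
at most $k$ form a $k$-strategy. In an $\Hm$-solution, however, \eqref{eq:star} and
the $U$-constraints would force every tuple in the nonempty set
$Q_{R,(1,\dots,k+1)}\subseteq R^\A$ to be $\bzero$, which is impossible.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{Abr22}
S.~Abramsky.
Notes on presheaf representations of strategies and cohomological refinements of
$k$-consistency and $k$-equivalence.
arXiv:2206.12156, 2022.

\bibitem{AB11}
S.~Abramsky and A.~Brandenburger.
The sheaf-theoretic structure of non-locality and contextuality.
\emph{New J. Phys.}, 13:113036, 2011.

\bibitem{AGH17}
P.~Austrin, V.~Guruswami, and J.~H{\aa}stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM J. Comput.}, 46(5):1554--1573, 2017.

\bibitem{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al.
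Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4), 2021. arXiv:1811.00970.

\bibitem{BHZ26}
L.~Barto, M.~Hadek, and D.~Zhuk.
Toward a uniform algorithm and uniform reduction for constraint problems.
arXiv:2604.06335, 2026.

\bibitem{BG21}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: Algebraic structure and a symmetric Boolean
dichotomy.
\emph{SIAM J. Comput.}, 50(6), 2021.

\bibitem{BGS23}
J.~Brakensiek, V.~Guruswami, and S.~Sandeep.
SDPs and robust satisfiability of promise CSP.
In \emph{Proc. STOC}, 2023.

\bibitem{BGWZ20}
J.~Brakensiek, V.~Guruswami, M.~Wrochna, and S.~\v{Z}ivn\'y.
The power of the combined basic linear programming and affine relaxation for
promise constraint satisfaction problems.
\emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem{CNP24}
S.~O. Chan, H.~T. Ng, and S.~Peng.
How random CSPs fool hierarchies.
In \emph{Proc. STOC}, 2024. ECCC TR24-066.

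\bibitem{CZ}
L.~Ciardo and S.~\v{Z}ivn\'y.
Hierarchies of minion tests for PCSPs through tensors.
arXiv:2207.02277. Extended abstract in \emph{Proc. SODA}, pages 568--580, 2023.
Section numbers refer to the full version.

\bibitem{DO24}
V.~Dalmau and J.~Opr\v{s}al.
Local consistency as a reduction between constraint satisfaction problems.
In \emph{Proc. LICS}, 2024. Full version: arXiv:2301.05084.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction:
A study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1):57--104, 1998.

\bibitem{HJO26}
M.~Hadek, T.~Jakl, and J.~Opr\v{s}al.
A categorical perspective on constraint satisfaction: The wonderland of
adjunctions.
In \emph{Proc. LICS}, 2026. arXiv:2503.10353.

\bibitem{Las02}
J.~B. Lasserre.
An explicit equivalent positive semidefinite program for nonlinear 0-1 programs.
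\emph{SIAM J. Optim.}, 12(3):756--769, 2002.

\bibitem{SA90}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations
for zero-one programming problems.
\emph{SIAM J. Discrete Math.}, 3(3):411--430, 1990.

\end{thebibliography}
}

\end{document}
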